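\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{The strong tree property, weak Kurepa trees, and the singular cardinal hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the strong tree property holds at $\kappa=\vartheta^{+4}$, and there are no weak Kurepa trees on the three cardinals preceding $\kappa$, then the singular cardinal hypothesis holds above $\kappa$. The assumption on Kurepa trees concerns only sets of size less than $\kappa$, and the required bound on branches also follows from weak guessing in $H(\kappa)$. Consequently, in any model in which every regular cardinal above $\omega_1$ has the strong tree property, a weak Kurepa tree occurs among any three consecutive successor cardinals. We also show that at an arbitrary regular $\kappa\ge\omega_2$, the strong tree property implies the singular cardinal hypothesis above $\kappa$ whenever the points of cofinality $\kappa$ in successors of singular cardinals are approachable.
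\end{abstract}

\maketitle

Solovay \cite{solovay} proved that the singular cardinal hypothesis (\textsf{SCH}) holds above a strongly compact cardinal. Jech \cite{jech73} showed that an inaccessible cardinal is strongly compact exactly when it has what is now called the strong tree property, and Weiss \cite{weiss} formulated this property, along with the stronger principles \textsf{ITP} and \textsf{ISP}, so that it can hold at small cardinals. It is natural to ask which of these principles are enough for Solovay's conclusion.

This problem led Cox and Krueger \cite{coxkrueger} to introduce weakly guessing models. It has since been solved for \textsf{ISP}, which implies \textsf{SCH} by results of Viale \cite{viale12} and Krueger \cite{krueger}. For the strong tree property and for \textsf{ITP} it is open; see \cite[Question 1.2]{lh} and \cite[Question 1.1]{adkisson}. A positive answer would show that the strong tree property cannot hold at every regular cardinal above $\omega_1$, which is a second open problem \cite{lh}.

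The closest earlier results are due to Lambie-Hanson and Stejskalov\'a \cite{lhs}, who derived \textsf{SCH} from a weakening of \textsf{ISP}, and to Lambie-Hanson \cite{lh}, who derived it from a narrow system property. Both hypotheses are compactness principles about arbitrarily large sets, and neither is known to follow from the strong tree property. Adkisson \cite{adkisson} described the difficulty: a failure of \textsf{SCH} yields a two-cardinal tree without a branch, but this tree need not be thin.

In this paper we construct a different tree, whose nodes are traces of elementary substructures closed under short sequences, and prove that it is thin under a hypothesis about small trees. Recall that a \emph{weak Kurepa tree on $\sigma$} is a tree of height and size $\sigma$ with more than $\sigma$ cofinal branches.

\begin{maintheorem}
Let $\vartheta$ be an infinite cardinal and $\kappa=\vartheta^{+4}$. Assume that the strong tree property holds at $\kappa$, and that there are no weak Kurepa trees on $\vartheta^+$, $\vartheta^{+2}$, or $\vartheta^{+3}$. Then \textsf{SCH} holds above $\kappa$.
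\end{maintheorem}

The first instance is $\kappa=\omega_4$. The hypothesis on Kurepa trees is a statement about subsets of $\vartheta^{+3}$, so the strong tree property is the only assumption which refers to large sets. The same argument applies to every regular $\kappa\ge\omega_2$ if the hypothesis on Kurepa trees is replaced by an approachability assumption.

These results fall short of a full solution. We have not been able to remove the additional hypotheses, and in particular we do not decide whether the strong tree property at $\omega_2$ alone implies \textsf{SCH}.

Several ideas below come from earlier work. The matrices of Section 2 and the stabilization argument of Section 5 follow Viale \cite{viale08}. The use of club guessing in Proposition 2.3 is modeled on Shelah's construction of exact upper bounds \cite{shelah}, as presented in \cite{am}. Related arguments appear in \cite{lhs}, and in \cite{kms}, where the bound $\omega_4$ also occurs. The use of a stationary partition in Section 5 is borrowed from Woodin's proof of the Kunen inconsistency.

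\bigskip

The paper is arranged as follows. Section 1 collects definitions and known theorems. Section 2 introduces thin covers of a singular cardinal and gives two constructions of them. Section 3 shows that closed models have few traces on a small set. Section 4 relates the hypothesis on Kurepa trees to weak guessing. Section 5 builds the tree, proves the main theorem, and draws the consequences.

\section{Background}

Throughout the paper, $\kappa\ge\omega_2$ is a regular cardinal and $\nu:=2^{<\kappa}$. Since $\kappa$ is regular, $\nu^{<\kappa}=\nu\ge\kappa$. A set is \emph{small} if it has size less than $\kappa$, and $P_\kappa(X)$ is the collection of small subsets of $X$. ``Almost all $n$'' means all but finitely many $n$.

\begin{definition}
A \emph{$\kappa$-tree on a set $X$} is a sequence $\langle T_x:x\in P_\kappa(X)\rangle$ such that each $T_x$ is a nonempty collection of subsets of $x$, and $t\cap x\in T_x$ whenever $x\subseteq y$ and $t\in T_y$. It is \emph{thin} if every $T_x$ is small. A \emph{branch} is a set $b\subseteq X$ with $b\cap x\in T_x$ for all $x\in P_\kappa(X)$.

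The \emph{strong tree property} holds at $\kappa$ if every thin $\kappa$-tree, on any set, has a branch.
\end{definition}

\begin{definition}
We say that \emph{\textsf{SCH} holds above $\kappa$} if $\lambda^{\cf(\lambda)}=\lambda^+$ for every singular cardinal $\lambda>2^{<\kappa}$ with $2^{\cf(\lambda)}<\lambda$.
\end{definition}

The following form of Silver's theorem is standard.

\begin{lemma}
Let $\nu'<\mu$ be infinite cardinals, and assume that $\lambda^\omega=\lambda^+$ for every cardinal $\lambda\in(\nu',\mu)$ of cofinality $\omega$. Let $\rho$ be an infinite cardinal with $(\nu')^\rho=\nu'$. Then for every cardinal $\lambda\in(\nu',\mu)$, we have $\lambda^\rho=\lambda$ if $\cf(\lambda)>\rho$, and $\lambda^\rho=\lambda^+$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $\lambda$. The successor case follows from Hausdorff's formula. If $\lambda$ is a limit cardinal, then $\gamma^\rho<\lambda$ for all $\gamma<\lambda$. So $\lambda^\rho=\lambda$ if $\cf(\lambda)>\rho$, and $\lambda^\rho=\lambda^{\cf(\lambda)}$ otherwise. In the second case $\lambda^{\cf(\lambda)}=\lambda^+$, by assumption if $\cf(\lambda)=\omega$, and by Silver's theorem \cite[Chapter 8]{jech} if $\cf(\lambda)>\omega$.
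\end{proof}

To prove that \textsf{SCH} holds above $\kappa$, it is therefore enough to show that $\lambda^\omega=\lambda^+$ for all cardinals $\lambda>\nu$ of cofinality $\omega$. Indeed, given $\lambda$ as in Definition 1.2, apply Lemma 1.3 with $\rho=\cf(\lambda)$ and $\nu'=\nu^\rho$. Here $\nu'$ is either $\nu$ or $2^\rho$, so it is less than $\lambda$.

We will need two theorems of Shelah \cite{shelah}. Proofs can also be found in \cite[Section 2]{am}.

\begin{thm}[Shelah]
Let $\mu$ be a singular cardinal of cofinality $\omega$. There are an increasing sequence $\langle\tau_n:n<\omega\rangle$ of regular cardinals cofinal in $\mu$ and functions $\langle f_\beta:\beta<\mu^+\rangle$ in $\prod_n\tau_n$ such that for every $g\in\prod_n\tau_n$ there is $\beta$ with $g(n)<f_\beta(n)$ for almost all $n$.
\end{thm}

\begin{thm}[Shelah]
Let $\rho$ and $\chi$ be regular cardinals with $\rho^+<\chi$. There is a sequence $\langle c_\varepsilon:\varepsilon\in\chi\cap\cof(\rho)\rangle$, where $c_\varepsilon$ is a club subset of $\varepsilon$ of order type $\rho$, such that every club subset of $\chi$ includes some $c_\varepsilon$.
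\end{thm}

We also use Solovay's theorem that for regular $\tau>\omega$, the set $\tau\cap\cof(\omega)$ can be partitioned into $\tau$ stationary sets. The next fact is proved by an easy induction on $k$.

\begin{lemma}
Let $\rho$ be an infinite cardinal, $k<\omega$, and $|y|\le\rho^{+k}$. There is a family of at most $\rho^{+k}$ subsets of $y$, each of size at most $\rho$, such that every subset of $y$ of size at most $\rho$ is included in a member of the family.
\end{lemma}

Finally, we recall the approachability ideal \cite{eisworth}. For $\lambda>\kappa$, the set $\lambda^+\cap\cof(\kappa)$ belongs to $I[\lambda^+]$ if there are a club $C\subseteq\lambda^+$ and a sequence $\langle s_\xi:\xi<\lambda^+\rangle$ with the following property: every $\delta\in C\cap\cof(\kappa)$ has a cofinal subset of order type $\kappa$ all of whose proper initial segments are in $\{s_\xi:\xi<\delta\}$. This follows, for example, from $\Box^*_\lambda$.

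\section{Thin covers}

For this section, fix a singular cardinal $\lambda>\kappa$ with $\sigma:=\cf(\lambda)<\kappa$, and assume that $\lambda^\sigma=\lambda^+$.

\begin{definition}
A \emph{thin cover} for $\lambda$ is a function $E$ with domain $[\lambda]^{\le\sigma}$ satisfying:
\begin{enumerate}
\item $z\subseteq E(z)\subseteq\lambda$ and $|E(z)|<\lambda$ for all $z$;
\item for every small $y\subseteq\lambda$, the set $\{E(z):z\in[y]^{\le\sigma}\}$ is small.
\end{enumerate}
\end{definition}

Both of our constructions of thin covers have the same form. Fix an increasing sequence of cardinals $\langle\lambda_i:i<\sigma\rangle$ cofinal in $\lambda$ with $\lambda_0\ge\kappa$, and enumerate $[\lambda]^{\le\sigma}$ as $\langle a_\alpha:\alpha<\lambda^+\rangle$. By a \emph{filtration} we mean a sequence $\langle F(i,\alpha):i<\sigma,\ \alpha<\lambda^+\rangle$ such that for each $\alpha$, the sets $F(i,\alpha)$ increase with $i$, have union $\alpha$, and satisfy $|F(i,\alpha)|\le\lambda_i$.

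Given a filtration, define by recursion on $\alpha$
$$
D(i,\alpha):=a_\alpha\cup\bigcup\{D(i,\beta):\beta\in F(i,\alpha)\}.
$$
By induction, $|D(i,\alpha)|\le\lambda_i$ and $D(i,\alpha)$ increases with $i$. Also, if $\beta<\alpha$ then $D(i,\beta)\subseteq D(i,\alpha)$ for all large enough $i$. Let $J_\alpha$ be the collection of sets which are included in $D(i,\alpha)$ for some $i<\sigma$. Then $\beta<\alpha$ implies $J_\beta\subseteq J_\alpha$.

Suppose that a club $C\subseteq\lambda^+$ is also given. For $z\in[\lambda]^{\le\sigma}$, let $\alpha(z)$ be the least $\alpha\in C$ with $z\in J_\alpha$. This exists because $a_\alpha\in J_\alpha$ for all $\alpha$. For $y\subseteq\lambda$, let
$$
B(y):=\{\alpha(z):z\in[y]^{\le\sigma}\}.
$$

\begin{lemma}
If $B(y)$ is small for every small $y\subseteq\lambda$, then $\lambda$ has a thin cover.
\end{lemma}

\begin{proof}
Let $E(z):=D(i,\alpha(z))$, where $i$ is least such that this set includes $z$. On $[y]^{\le\sigma}$ the function $E$ takes at most $\sigma\cdot|B(y)|$ values.
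\end{proof}

\begin{proposition}
Assume that $\kappa=\vartheta^{+4}$ and $\sigma\le\vartheta$. Then $\lambda$ has a thin cover.
\end{proposition}

\begin{proof}
Let $\chi:=\vartheta^{+3}$. For each $\alpha<\lambda^+$ of cofinality $\chi$, fix a club $C_\alpha\subseteq\alpha$ of order type $\chi$. Choose a filtration with $C_\alpha\subseteq F(0,\alpha)$ for all such $\alpha$, and let $C:=\lambda^+$. Then
\begin{equation}\label{uniform}
D(i,\beta)\subseteq D(i,\alpha)\ \text{ for all }\beta\in C_\alpha\text{ and all }i<\sigma.
\end{equation}

By Lemma 1.6, for any small $y$ the set $B(y)$ is the union of at most $\chi$ sets $B(y')$ with $|y'|\le\vartheta$. So by Lemma 2.2, it suffices to show that $B(y)$ is small when $|y|\le\vartheta$. Suppose that $y$ is a counterexample. Let $\delta$ be the supremum of the first $\kappa$ elements of $B(y)$. Then $\delta<\lambda^+$ and $\cf(\delta)=\kappa$. Let $J:=\bigcup\{J_\alpha:\alpha<\delta\}$.

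Fix $\langle c_\varepsilon:\varepsilon\in S\rangle$ as in Theorem 1.5, where $S:=\chi\cap\cof(\vartheta^+)$. We define an increasing and continuous sequence $\langle\alpha_\eta:\eta<\chi\rangle$ of ordinals below $\delta$, starting with $\alpha_0:=0$. Suppose that the sequence is defined up to and including $\eta$. For $\varepsilon\in S$ and $i<\sigma$, let
$$
U(\varepsilon,i,\eta):=y\cap\bigcup\{D(i,\alpha_\xi):\xi\in c_\varepsilon\cap\eta\}.
$$
Choose $\alpha_{\eta+1}<\delta$ so that:
\begin{enumerate}
\item[(a)] each set $U(\varepsilon,i,\eta)$ which is in $J$ is in $J_{\alpha_{\eta+1}}$;
\item[(b)] $B(y)$ meets the interval $(\alpha_\eta,\alpha_{\eta+1}]$.
\end{enumerate}
This is possible because there are at most $\chi$ sets to consider in (a), and $\cf(\delta)>\chi$.

Let $\alpha^*:=\sup\{\alpha_\eta:\eta<\chi\}$. Then $\alpha^*<\delta$ and $\cf(\alpha^*)=\chi$. The set of $\xi<\chi$ with $\alpha_\xi\in C_{\alpha^*}$ is a club, so it includes $c_\varepsilon$ for some $\varepsilon\in S$. By (\ref{uniform}), $U(\varepsilon,i,\eta)\subseteq D(i,\alpha^*)$ for all $i$ and $\eta$. Hence these sets are in $J$, and by (a),
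$$
U(\varepsilon,i,\eta)\in J_{\alpha_{\eta+1}}\ \text{ for all }i<\sigma\text{ and }\eta<\chi.
$$
The set $\sigma\times y$ has size at most $\vartheta$, and $\cf(\varepsilon)=\vartheta^+$. So there is $\eta<\varepsilon$ such that $U(\varepsilon,i,\eta)=U(\varepsilon,i,\varepsilon)$ for every $i<\sigma$.

By (b), fix $z\in[y]^{\le\sigma}$ with $\alpha_{\eta+1}<\alpha(z)\le\alpha_{\eta+2}$. Pick $\xi\in c_\varepsilon$ above $\eta+2$. Then $z\in J_{\alpha_\xi}$, so for some $i$,
$$
z\subseteq y\cap D(i,\alpha_\xi)\subseteq U(\varepsilon,i,\varepsilon)=U(\varepsilon,i,\eta).
$$
Therefore $z\in J_{\alpha_{\eta+1}}$, which contradicts the minimality of $\alpha(z)$.
\end{proof}

\begin{proposition}
Assume that $\lambda^+\cap\cof(\kappa)\in I[\lambda^+]$. Then $\lambda$ has a thin cover.
\end{proposition}

\begin{proof}
Let $C$ and $\langle s_\xi:\xi<\lambda^+\rangle$ witness the assumption. Start with any filtration, and enlarge each $F(i,\alpha)$ by adding $s_\xi\cap\alpha$ for every $\xi\in F(i,\alpha)$ such that $s_\xi$ is small. The result is a filtration with the property that if $\xi<\alpha$ and $s_\xi$ is a small subset of $\alpha$, then $s_\xi\subseteq F(i,\alpha)$ for all large enough $i$. We use this filtration together with the club $C$.

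Suppose that $y$ is small and $B(y)$ is not. Let $\delta$ be the supremum of the first $\kappa$ elements of $B(y)$. Then $\delta\in C\cap\cof(\kappa)$. Fix a cofinal set $A\subseteq\delta$ of order type $\kappa$ whose proper initial segments are in $\{s_\xi:\xi<\delta\}$. Since $\sigma\times y$ is small, there is $\gamma\in A$ such that for all $i<\sigma$,
$$
y\cap\bigcup\{D(i,\beta):\beta\in A\}=y\cap\bigcup\{D(i,\beta):\beta\in A\cap\gamma\}.
$$
Fix $\xi<\delta$ with $s_\xi=A\cap\gamma$, and fix $\alpha\in B(y)\cap\delta$ above $\xi$ and $\gamma$. For all large enough $i$ we have $A\cap\gamma\subseteq F(i,\alpha)$, and so the displayed set is included in $D(i,\alpha)$.

Now choose $z\in[y]^{\le\sigma}$ with $\alpha<\alpha(z)<\delta$, and $\beta\in A$ above $\alpha(z)$. For all large enough $i$, $z\subseteq y\cap D(i,\beta)\subseteq D(i,\alpha)$. As $\alpha\in C$, this contradicts the minimality of $\alpha(z)$. So Lemma 2.2 applies.
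\end{proof}

\section{Traces of closed models}

For this section, fix a cardinal $\mu>\nu$ such that $\lambda^\omega=\lambda^+$ for all cardinals $\lambda\in(\nu,\mu)$ of cofinality $\omega$. By Lemma 1.3, every cardinal $\lambda\in[\nu,\mu)$ satisfies $\lambda^{<\kappa}\le\lambda^+$, and $\lambda^{<\kappa}=\lambda$ if $\lambda$ is regular. In particular, Section 2 applies to each singular $\lambda\in(\nu,\mu)$ of cofinality less than $\kappa$.

Fix a regular cardinal $\Theta>2^{\mu^+}$ and a well-ordering $\lhd$ of $H(\Theta)$. When we speak of the least object with some property, we refer to $\lhd$.

\begin{definition}
A set $M$ is a \emph{closed model} if $M\prec(H(\Theta),\in,\lhd,\kappa)$ and every small subset of $M$ is an element of $M$. For a small set $x\subseteq\mu$, let
$$
\Tr(x):=\{M\cap x:M\text{ is a closed model}\}.
$$
\end{definition}

Let $M$ be a closed model. Then $\kappa\subseteq M$, so every small element of $M$ is a subset of $M$. Moreover, $M$ contains every bounded subset of $\kappa$, as well as a bijection between the collection of such sets and $\nu$. Hence $\nu\subseteq M$.

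If $\tau\in(\nu,\mu)$ is regular, then $\tau^{<\kappa}=\tau$. So every subset of $H(\Theta)$ of size at most $\tau$ is included in a closed model of size $\tau$.

\begin{definition}
Let $\sigma<\kappa$ be regular. We write $\mathsf{B}(\kappa,\sigma)$ for the statement that every tree of height $\sigma$ and size less than $\kappa$ has fewer than $\kappa$ cofinal branches.
\end{definition}

\begin{thm}
Assume that for every singular cardinal $\lambda\in(\nu,\mu)$ with $\cf(\lambda)<\kappa$, either $\mathsf{B}(\kappa,\cf(\lambda))$ holds or $\lambda$ has a thin cover. Then $\Tr(x)$ is small for every small bounded set $x\subseteq\mu$.
\end{thm}

\begin{proof}
We prove by induction on $\eta<\mu$ that $\Tr(x)$ is small for all small $x\subseteq\eta$. Assume this for all ordinals below $\eta$. We record one consequence of the inductive hypothesis.

\bigskip

\noindent\emph{Claim}: Suppose that $e\subseteq\eta$, $|e|<\eta$, and $y\subseteq e$ is small. Then there are fewer than $\kappa$ sets of the form $M\cap y$, where $M$ is a closed model with $e\in M$.

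\bigskip

Let $h:|e|\to e$ be the least bijection. If $e\in M$, then $h\in M$, and so $M\cap y=h[M\cap h^{-1}[y]]$. The inductive hypothesis applies to $h^{-1}[y]\subseteq|e|$, which proves the claim.

\bigskip

Let $x\subseteq\eta$ be small. For a closed model $M$, let $\zeta_M$ be the least ordinal greater than every element of $M\cap x$. Since $M\cap x\in M$, we have $\zeta_M\in M$. There are fewer than $\kappa$ possible values of $\zeta_M$, because $\zeta_M$ is $0$, the successor of an element of $x$, or a limit point of $x$. If $\zeta_M=\zeta<\eta$, then $M\cap x\in\Tr(x\cap\zeta)$, which is small by the inductive hypothesis. As $\kappa$ is regular, it remains only to count the traces of models with $\zeta_M=\eta$. We may assume that there is such a model. All of these models contain $\eta$.

If $\eta\le\nu$, then the only trace is $x$. If $\eta>\nu$ is not a cardinal, apply the claim with $e=\eta$. So assume that $\eta=\lambda$ is a cardinal greater than $\nu$. Then $x$ is cofinal in $\lambda$, so $\lambda$ is singular and $\sigma:=\cf(\lambda)<\kappa$. Fix an increasing sequence $\langle\lambda_i:i<\sigma\rangle$ cofinal in $\lambda$. Each $\Tr(x\cap\lambda_i)$ is small by the inductive hypothesis.

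Suppose first that $\mathsf{B}(\kappa,\sigma)$ holds. Consider the pairs $(i,t)$ with $t\in\Tr(x\cap\lambda_i)$, ordered by letting $(i,t)<(j,t')$ if $i<j$ and $t=t'\cap\lambda_i$. This is a small tree of height $\sigma$. Distinct members of $\Tr(x)$ determine distinct cofinal branches, so $\Tr(x)$ is small.

Suppose now that $\lambda$ has a thin cover, and let $E$ be the least one. There are only $\lambda$ small bounded subsets of $\lambda$. Let $c$ be the least injection from the collection of these sets into $\lambda$. Both $E$ and $c$ belong to every closed model which contains $\lambda$. Define the small set
$$
y:=\{c(t):t\in\Tr(x\cap\lambda_i)\text{ for some }i<\sigma\}.
$$
Let $M$ be a closed model with $\lambda\in M$, and let
$$
z_M:=\{c(M\cap x\cap\lambda_i):i<\sigma\},\qquad e_M:=E(z_M).
$$
Each set $M\cap x\cap\lambda_i$ is an element of $M$. So $z_M\subseteq M\cap y$, and therefore $z_M$ and $e_M$ are in $M$. We check that
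\begin{equation}\label{decode}
M\cap x=\bigcup\{t:c(t)\in M\cap y\cap e_M\}.
\end{equation}
The left side is included in the right side because $z_M\subseteq M\cap y\cap e_M$. Conversely, if $c(t)\in M\cap y$, then $t$ is a small element of $M$ and a subset of $x$, so $t\subseteq M\cap x$.

Since $E$ is a thin cover and $z_M\subseteq y$, there are fewer than $\kappa$ possible values of $e_M$. For each value $e$, we have $|e|<\lambda$, so by the claim there are fewer than $\kappa$ possible values of $M\cap y\cap e$. By (\ref{decode}), there are fewer than $\kappa$ possible values of $M\cap x$.
\end{proof}

\section{Weak guessing and branches}

We give two sufficient conditions for $\mathsf{B}(\kappa,\sigma)$.

\begin{lemma}
Let $\sigma$ be regular and uncountable, and let $\kappa=\sigma^{+k}$, where $1\le k<\omega$. If there is no weak Kurepa tree on $\sigma$, then $\mathsf{B}(\kappa,\sigma)$ holds.
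\end{lemma}

\begin{proof}
Let $T$ be a small tree of height $\sigma$. By Lemma 1.6, there is a small family of subsets of $T$ of size at most $\sigma$ such that every cofinal branch is included in one of them. The downward closure of each such set is a tree of size at most $\sigma$, and so it includes at most $\sigma$ cofinal branches of $T$.
\end{proof}

The next definition is that of \cite[Definition 3.1]{coxkrueger} when $\kappa=\omega_2$ and $\sigma=\omega_1$.

\begin{definition}
Let $N\prec H(\kappa)$ be small with $N\cap\kappa\in\kappa$, and let $\sigma\in N$ be a regular uncountable cardinal. We say that $N$ is \emph{weakly $\sigma$-guessing} if $N$ contains every function $f:\sigma\to On$ all of whose proper initial segments are in $N$.
\end{definition}

The following extends \cite[Proposition 3.14]{coxkrueger}.

\begin{proposition}
Suppose that every element of $H(\kappa)$ belongs to a weakly $\sigma$-guessing model. Then $\mathsf{B}(\kappa,\sigma)$ holds.
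\end{proposition}

\begin{proof}
Let $T$ be a tree of height $\sigma$ whose underlying set is an ordinal below $\kappa$, and let $N$ be a weakly $\sigma$-guessing model with $T\in N$. Then every node of $T$ is in $N$. If $f:\sigma\to T$ enumerates a cofinal branch in increasing order, then $f\restriction i$ is definable from $T$ and $f(i)$, for each $i<\sigma$. Hence $f\in N$. So $T$ has at most $|N|$ cofinal branches.
\end{proof}

\section{The main theorem}

We first prove a general statement, and then combine it with Sections 2 and 4.

\begin{thm}
Assume that the strong tree property holds at $\kappa$. Suppose that for every singular cardinal $\lambda>\nu$ with $\cf(\lambda)<\kappa$ and $\lambda^{\cf(\lambda)}=\lambda^+$, either $\mathsf{B}(\kappa,\cf(\lambda))$ holds or $\lambda$ has a thin cover. Then \textsf{SCH} holds above $\kappa$.
\end{thm}

\begin{proof}
Suppose not. By the remark after Lemma 1.3, there is a least cardinal $\mu>\nu$ of cofinality $\omega$ with $\mu^\omega>\mu^+$. Section 3 applies to $\mu$, and the hypothesis of Theorem 3.3 is satisfied. We will use the strong tree property to prove that $\mu^\omega=\mu^+$.

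Fix $\langle\tau_n:n<\omega\rangle$ and $\langle f_\beta:\beta<\mu^+\rangle$ as in Theorem 1.4. After dropping finitely many coordinates, we may assume that $\tau_0>\nu$. For $0<\beta<\mu^+$, fix a surjection $e_\beta:\mu\to\beta$. For $n\ge1$, choose by recursion on $\beta<\mu^+$ closed models $M(n,\beta)$ of size $\tau_{n-1}$ such that:
\begin{enumerate}
\item $\tau_n$ and $f_\beta(n)$ are in $M(n,\beta)$;
\item if $\beta>0$, then $M(n,\alpha)\subseteq M(n,\beta)$ for all $\alpha\in e_\beta[\tau_{n-1}]$.
\end{enumerate}
Let $K(n,\beta):=M(n,\beta)\cap\tau_n$. If $\alpha<\beta$, then $K(n,\alpha)\subseteq K(n,\beta)$ for almost all $n$.

Let $X:=\{(n,\xi):1\le n<\omega,\ \xi<\tau_n\}$. For $u\subseteq X$, let $u_n:=\{\xi:(n,\xi)\in u\}$, and write $u=^*v$ if $u_n=v_n$ for almost all $n$. Let $K^\beta$ be the subset of $X$ whose $n$th section is $K(n,\beta)$.

\bigskip

\noindent\emph{Claim 1}: For every small $x\subseteq X$ there is $\gamma_x<\mu^+$ such that $K^\beta\cap x=^*K^{\gamma_x}\cap x$ for all $\beta\ge\gamma_x$.

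\bigskip

Since $2^{|x|}\le\nu<\mu^+$, some set $t$ is equal to $K^\beta\cap x$ for unboundedly many $\beta$. Let $\gamma_x$ be one of these ordinals. Given $\beta>\gamma_x$, choose $\beta'>\beta$ with $K^{\beta'}\cap x=t$. For almost all $n$,
$$
t_n=K(n,\gamma_x)\cap x_n\subseteq K(n,\beta)\cap x_n\subseteq K(n,\beta')\cap x_n=t_n.
$$
This proves Claim 1.

\bigskip

For small $x\subseteq X$, let $T_x$ be the collection of all $t\subseteq x$ satisfying:
\begin{enumerate}
\item[(i)] $t=^*K^{\gamma_x}\cap x$;
\item[(ii)] for every $n\ge1$ there is a closed model $M$ with $\tau_n\in M$ and $t_n=M\cap x_n$.
\end{enumerate}

\bigskip

\noindent\emph{Claim 2}: The sequence $\langle T_x:x\in P_\kappa(X)\rangle$ is a thin $\kappa$-tree.

\bigskip

The set $K^{\gamma_x}\cap x$ is in $T_x$. Suppose that $x\subseteq y$ and $t\in T_y$. Clearly $t\cap x$ satisfies (ii). For $\beta$ above both $\gamma_x$ and $\gamma_y$, Claim 1 gives $t\cap x=^*K^\beta\cap x=^*K^{\gamma_x}\cap x$. So $t\cap x\in T_x$.

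A member of $T_x$ is obtained from $K^{\gamma_x}\cap x$ by changing finitely many sections, and its $n$th section is in $\Tr(x_n)$. Each $\Tr(x_n)$ is small by Theorem 3.3. Since $\kappa$ is regular and uncountable, $T_x$ is small. This proves Claim 2.

\bigskip

By the strong tree property, fix a branch $b\subseteq X$.

\bigskip

\noindent\emph{Claim 3}: $b_n=\tau_n$ for almost all $n$.

\bigskip

We first show that $b_n$ is unbounded in $\tau_n$ for almost all $n$. Define $g\in\prod_n\tau_n$ by letting $g(n):=\sup(b_n)$ if $b_n$ is bounded in $\tau_n$, and $g(n):=0$ otherwise. Fix $\beta$ with $g(n)<f_\beta(n)$ for almost all $n$, and let $x:=\{(n,f_\beta(n)):n\ge1\}$. Then $x\subseteq K^\beta$, and so $K^\gamma\cap x=^*x$ for all $\gamma\ge\beta$. By Claim 1 and (i), $b\cap x=^*x$. Thus for almost all $n$, $b_n$ has an element above $g(n)$, and hence is unbounded.

Now fix $n$ such that $b_n$ is unbounded in $\tau_n$. Let $\pi:\tau_n\cap\cof(\omega)\to\tau_n$ be the least function such that $\pi^{-1}(\{\zeta\})$ is stationary for every $\zeta<\tau_n$. Let $\zeta<\tau_n$ be given. The limit points of $b_n$ form a club, so there is an increasing sequence $\langle\xi_k:k<\omega\rangle$ in $b_n$ whose supremum $\xi$ satisfies $\pi(\xi)=\zeta$. Let $w:=\{\xi_k:k<\omega\}\cup\{\zeta\}$. Applying (ii) to the set $\{n\}\times w$, fix a closed model $M$ with $\tau_n\in M$ and $b_n\cap w=M\cap w$. Every $\xi_k$ is in $M$, so $\xi\in M$. Also $\pi\in M$, so $\zeta\in M$. Hence $\zeta\in b_n$. This proves Claim 3.

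\bigskip

Let $z\subseteq\mu$ be countable, and let $x:=\{(n,\xi)\in X:\xi\in z\}$. By Claim 3, $b\cap x=^*x$. So (i) and Claim 1 yield the following.
\begin{itemize}
\item[$(\dagger)$] For every countable $z\subseteq\mu$ there is $\gamma<\mu^+$ such that for all $\beta\ge\gamma$, $z\cap\tau_n\subseteq K(n,\beta)$ for almost all $n$.
\end{itemize}

It remains to count the countable subsets of $\mu$. Fix surjections $p_{n,\beta}:\tau_{n-1}\to K(n,\beta)$. For each $\delta<\mu^+$ of cofinality $\omega_1$, fix a club $C_\delta\subseteq\delta$ of order type $\omega_1$. For $m<\omega$, let $H(m,\delta)$ be the closure of $\tau_m$ under the functions $p_{n,\beta}$ with $n\ge1$ and $\beta\in C_\delta$. Then $|H(m,\delta)|=\tau_m$.

\bigskip

\noindent\emph{Claim 4}: Every countable $z\subseteq\mu$ is included in some $H(m,\delta)$.

\bigskip

Let $\langle N_i:i<\omega_1\rangle$ be a continuous $\in$-chain of countable elementary substructures of $H(\Theta)$, where $N_0$ contains $z$ and the sequences $\langle\tau_n\rangle$, $\langle K(n,\beta)\rangle$, and $\langle p_{n,\beta}\rangle$. Let $N:=\bigcup_iN_i$ and $\delta:=\sup(N\cap\mu^+)$. The ordinals $\sup(N_i\cap\mu^+)$ belong to $N$ and form a club in $\delta$. So $\cf(\delta)=\omega_1$, and $C_\delta\cap N$ is cofinal in $\delta$.

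For each $i<\omega_1$, the countable set $N_i\cap\mu$ is in $N$, so $(\dagger)$ holds for it with a witness below $\delta$. Choose $\beta_i\in C_\delta\cap N$ and $m_i<\omega$ such that
$$
N_i\cap\tau_n\subseteq K(n,\beta_i)\ \text{ for all }n>m_i.
$$
Fix $m$ such that $m_i=m$ for uncountably many $i$.

We prove by induction on $n\ge m$ that $N\cap\tau_n\subseteq H(m,\delta)$. This is immediate for $n=m$. Let $n>m$ and $\xi\in N\cap\tau_n$. Choose $i$ with $m_i=m$ and $\xi\in N_i$. Then $\xi\in K(n,\beta_i)$. Since $p_{n,\beta_i}\in N$, there is $\xi'\in N\cap\tau_{n-1}$ with $p_{n,\beta_i}(\xi')=\xi$. By the inductive hypothesis $\xi'\in H(m,\delta)$, and since $\beta_i\in C_\delta$, it follows that $\xi\in H(m,\delta)$. As $z\subseteq N\cap\mu$, this proves Claim 4.

\bigskip

There are at most $\mu^+$ sets $H(m,\delta)$, and each has $\tau_m^\omega=\tau_m$ countable subsets. By Claim 4, $\mu^\omega\le\mu^+$, which is a contradiction.
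\end{proof}

\begin{proof}[Proof of the Main Theorem]
We verify the hypothesis of Theorem 5.1. Let $\lambda>\nu$ be singular with $\sigma:=\cf(\lambda)<\kappa$ and $\lambda^\sigma=\lambda^+$. If $\sigma\le\vartheta$, then $\lambda$ has a thin cover by Proposition 2.3. Otherwise $\sigma$ is one of $\vartheta^+$, $\vartheta^{+2}$, and $\vartheta^{+3}$, and $\mathsf{B}(\kappa,\sigma)$ holds by Lemma 4.1.
\end{proof}

Using Proposition 4.3 in place of Lemma 4.1 gives a version for weak guessing.

\begin{corollary}
Assume that $\kappa=\vartheta^{+4}$ has the strong tree property. Suppose that for each $\sigma\in\{\vartheta^+,\vartheta^{+2},\vartheta^{+3}\}$, there are stationarily many weakly $\sigma$-guessing models in $P_\kappa(H(\kappa))$. Then \textsf{SCH} holds above $\kappa$.
\end{corollary}

We turn to the problem of obtaining tree properties at all regular cardinals at once.

\begin{corollary}
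Under the hypotheses of the Main Theorem, the ordinary tree property fails at a proper class of regular cardinals. In particular, if every regular cardinal above $\omega_1$ has the strong tree property, then for every infinite cardinal $\vartheta$ there is a weak Kurepa tree on one of $\vartheta^+$, $\vartheta^{+2}$, and $\vartheta^{+3}$.
\end{corollary}

\begin{proof}
Let $\mu>\kappa$ be a strong limit cardinal of cofinality $\omega$. Then $\mu>\nu$, so $2^\mu=\mu^\omega=\mu^+$ by the Main Theorem. Hence $(\mu^+)^{<\mu^+}=\mu^+$, and by Specker's theorem \cite{specker} there is a $\mu^{++}$-Aronszajn tree. The second statement follows, since the strong tree property implies the tree property.
\end{proof}

The last two corollaries apply to $\omega_2$, and the first of them also applies to successors of singular cardinals.

\begin{corollary}
Let $\kappa\ge\omega_2$ be any regular cardinal with the strong tree property. Assume that $\lambda^+\cap\cof(\kappa)\in I[\lambda^+]$ for all singular cardinals $\lambda>\kappa$ of cofinality less than $\kappa$. Then \textsf{SCH} holds above $\kappa$.
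\end{corollary}

\begin{proof}
Apply Proposition 2.4 and Theorem 5.1.
\end{proof}

\begin{corollary}
Assume that $\omega_2$ has the strong tree property and that there are stationarily many weakly $\omega_1$-guessing models in $P_{\omega_2}(H(\omega_2))$. If $\lambda^+\cap\cof(\omega_2)\in I[\lambda^+]$ for all singular cardinals $\lambda$ of cofinality $\omega$, then \textsf{SCH} holds above $\omega_2$.
\end{corollary}

\begin{proof}
Apply Theorem 5.1, using Proposition 2.4 for cofinality $\omega$ and Proposition 4.3 for cofinality $\omega_1$.
\end{proof}

\bigskip

The following problems remain open.
\begin{enumerate}
\item Can the assumption on weak Kurepa trees be removed from the Main Theorem? A positive answer for a single $\vartheta$ would show that the strong tree property cannot hold at all regular cardinals above $\omega_1$.
\item Can the approachability assumption be removed from Corollary 5.5?
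\item Is it consistent that \textsf{SCH} fails above the successor of a singular cardinal which has the strong tree property?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{am}
U.~Abraham and M.~Magidor.
\newblock Cardinal arithmetic.
\newblock In {\em Handbook of set theory}, pages 1149--1227. Springer, Dordrecht, 2010.

\bibitem{adkisson}
W.~Adkisson.
\newblock A note on narrow systems.
\newblock arXiv:2610.00934, 2026.

\bibitem{coxkrueger}
S.~Cox and J.~Krueger.
\newblock Namba forcing, weak approximation, and guessing.
\newblock {\em J. Symbolic Logic}, 83(4):1539--1565, 2018.

\bibitem{eisworth}
T.~Eisworth.
\newblock Successors of singular cardinals.
\newblock In {\em Handbook of set theory}, pages 1229--1350. Springer, Dordrecht, 2010.

\bibitem{jech73}
T.~Jech.
\newblock Some combinatorial problems concerning uncountable cardinals.
\newblock {\em Ann. Math. Logic}, 5:165--198, 1972/73.

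\bibitem{jech}
T.~Jech.
\newblock {\em Set Theory}.
\newblock Springer-Verlag, Berlin, third edition, 2003.

\bibitem{kms}
M.~Kojman, D.~Milovich, and S.~Spadaro.
\newblock Noetherian type in topological products.
\newblock {\em Israel J. Math.}, 202:195--225, 2014.

\bibitem{krueger}
J.~Krueger.
\newblock Guessing models imply the singular cardinal hypothesis.
\newblock {\em Proc. Amer. Math. Soc.}, 147(12):5427--5434, 2019.

\bibitem{lh}
C.~Lambie-Hanson.
\newblock Narrow systems revisited.
\newblock {\em Bull. Lond. Math. Soc.}, 56(6):1967--1987, 2024.

\bibitem{lhs}
C.~Lambie-Hanson and \v{S}.~Stejskalov\'a.
\newblock Guessing models, trees, and cardinal arithmetic.
\newblock arXiv:2303.01366, 2023.

\bibitem{shelah}
S.~Shelah.
\newblock {\em Cardinal Arithmetic}.
\newblock Oxford Logic Guides 29. Oxford University Press, 1994.

\bibitem{solovay}
R.~Solovay.
\newblock Strongly compact cardinals and the {GCH}.
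\newblock In {\em Proceedings of the Tarski Symposium}, pages 365--372. Amer. Math. Soc., 1974.

\bibitem{specker}
E.~Specker.
\newblock Sur un probl\`eme de {S}ikorski.
\newblock {\em Colloq. Math.}, 2:9--12, 1949.

\bibitem{viale08}
M.~Viale.
\newblock A family of covering properties.
\newblock {\em Math. Res. Lett.}, 15(2):221--238, 2008.

\bibitem{viale12}
M.~Viale.
\newblock Guessing models and generalized {L}aver diamond.
\newblock {\em Ann. Pure Appl. Logic}, 163(11):1660--1678, 2012.

\bibitem{weiss}
C.~Weiss.
\newblock The combinatorial essence of supercompactness.
\newblock {\em Ann. Pure Appl. Logic}, 163(11):1710--1717, 2012.

\end{thebibliography}

\end{document}
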